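# Sternberg–Chen theorems with spatial decay at hyperbolic fixed points of lattice systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berenguel and Fontich proved that a non-resonant attracting fixed point of a coupled map lattice can be linearised by a map with the same spatial decay as the interaction. We prove the corresponding theorems at hyperbolic fixed points, including saddles, for maps and vector fields and in finite and infinite smoothness. The coupling need not be small, and the stable and unstable projections need not have the prescribed decay. At attracting fixed points we weaken the contraction, non-resonance and smoothness hypotheses of Berenguel and Fontich, without loss of derivatives.

## 1. Introduction

### 1.1 Setting

Let $X=\ell^\infty(\mathbb Z^m,\mathbb R^d)$, with the maximum norm on $\mathbb R^d$. Let $X_0$ be the subspace of sequences tending to zero, and $B_t$ the closed ball of radius $t$ about $0$. Fix a *decay function* [JL], that is, a function $\Gamma:\mathbb Z^m\to(0,\infty)$ with
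$$\sum_i\Gamma(i)\le1,\qquad \sum_s\Gamma(i-s)\Gamma(s-l)\le\Gamma(i-l).$$

For a bounded $j$-linear map $W:X^j\to X$, let $\|W\|_\Gamma$ be the least $M\ge\|W\|$ such that
$$|W(u_1,\dots,u_j)_i|\le M\,\Gamma(i-l)\,\|u_1\|\cdots\|u_j\|$$
whenever one of the arguments is supported at the single site $l$. Let $L^j_\Gamma$ be the space where this norm is finite. Then $L_\Gamma=L^1_\Gamma$ is a unital Banach algebra whose elements preserve $X_0$. We write $\sigma(A)$ for the spectrum of $A$ on $X$, and $\sigma_\Gamma(A)\supset\sigma(A)$ for its spectrum in $L_\Gamma$, both after complexification. Put
$$\alpha_\Gamma=\min|\sigma_\Gamma(A)|,\qquad \beta_\Gamma=\max|\sigma_\Gamma(A)|,\qquad \beta=\max|\sigma(A)|.$$

For a map $\phi$ defined on $X$ or on a ball, set
$$|\phi|_0=\sup_x\|\phi(x)\|,\qquad |\phi|_j=\sup_x\|D^j\phi(x)\|_\Gamma,\qquad \|\phi\|_k=\max_{0\le j\le k}|\phi|_j .$$
A *$C^r_\Gamma$ germ*, $1\le r\le\infty$, is a $C^r$ map on a ball about $0$ with $\phi(0)=0$ and $|\phi|_j<\infty$ for all finite $j\le r$. It is a *$C^r_\Gamma$ diffeomorphism* if it has a local inverse of the same kind. These are the classes used in [FLM1, BF].

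### 1.2 Previous results

In finite dimensions, Sternberg [S1, S2] proved that non-resonant hyperbolic germs are smoothly linearisable. Chen [C] proved that formally conjugate hyperbolic germs are smoothly conjugate. Belitskii [B] and Rayskin [Ra] obtained versions for Banach spaces with a suitable extension property. These give no information on spatial decay.

With decay, the best result known to me is the following.

**Theorem (Berenguel–Fontich [BF, Theorem 2]).** *Suppose $0<\alpha_\Gamma\le\beta_\Gamma<1$, and let $r_0$ be the least integer with $\beta_\Gamma^{r_0}<\alpha_\Gamma$. Suppose $\sigma_\Gamma(A)\cap\sigma_\Gamma(A)^j=\emptyset$ for $2\le j\le r_0$. Then every $C^r_\Gamma$ germ with linear part $A$ and $r\ge r_0$ is $C^r_\Gamma$-linearisable.*

Here products of sets are sets of products. The same paper treats weakly coupled contractions (its Theorem 1) and gives polynomial normal forms for resonant contractions. It leaves saddles aside, noting that $X$ has no differentiable bump functions. Invariant manifolds with decay are known for weakly coupled hyperbolic systems [FLM2] and for degenerate fixed points [BMS]. I know of no smooth conjugacy theorem with decay at a saddle.

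### 1.3 New results

Call $A\in L_\Gamma$ **hyperbolic** if neither $A$ nor $A|_{X_0}$ has spectrum on the unit circle. If $A$ acts by its matrix, $(Ax)_i=\sum_lA_{il}x_l$, then $A$ is the bidual of $A|_{X_0}$, and this is just ordinary hyperbolicity on $X$. The condition also holds whenever $\sigma_\Gamma(A)$ misses the unit circle.

**Theorem A.** *Let $A$ be hyperbolic and invertible in $L_\Gamma$. There are an integer $c\ge2$ and a number $\eta>0$, depending only on $A$ and $\Gamma$, with the following property. Let $1\le k\le\infty$, and let $F,G$ be $C^{ck}_\Gamma$ germs such that*
$$\|DG(0)-A\|_\Gamma\le\eta,\qquad D^jF(0)=D^jG(0)\quad\text{for all }j<ck .$$
*Then $R\circ F=G\circ R$ near $0$ for a $C^k_\Gamma$ diffeomorphism $R$ with the same $k$-jet at $0$ as the identity.*

The constant $c$ is not optimised.

Call a degree $j\ge2$ **resonant** for $A$ if
$$\sigma_\Gamma(A)\cap\big(\sigma_\Gamma(A)\cdot\sigma(A)^{j-1}\big)\ne\emptyset .$$
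Only one factor of the product is the $\Gamma$-spectrum, so non-resonance in this sense is a weaker hypothesis than that of [BF]. A *normal form* is a polynomial $Ax+\sum_jW_j(x,\dots,x)$, with $W_j\in L^j_\Gamma$, in which only resonant degrees $j$ occur.

**Corollary B.** *Let $A$ and $c$ be as in Theorem A.*

1. *Two $C^\infty_\Gamma$ germs $F,G$ with $DG(0)=A$ are $C^\infty_\Gamma$-conjugate if and only if their Taylor series are conjugate by a formal series $\sum_{j\ge1}W_j(x,\dots,x)$ with $W_j\in L_\Gamma^j$ and $W_1$ invertible in $L_\Gamma$.*
2. *For finite $k$, every $C^{ck}_\Gamma$ germ with linear part $A$ is $C^k_\Gamma$-conjugate to a normal form of degree less than $ck$. For $k\le\infty$, it is $C^k_\Gamma$-linearisable if no degree less than $ck$ is resonant.*
3. *Suppose $(Ax)_i=\mathfrak a x_i$ with $\mathfrak a\in GL_d(\mathbb R)$ hyperbolic. Let $k$ be finite, and suppose $\sigma(\mathfrak a)\cap\sigma(\mathfrak a)^j=\emptyset$ for $2\le j<ck$. Then every $C^{ck}_\Gamma$ germ $F$ with $\|DF(0)-A\|_\Gamma$ small enough is $C^k_\Gamma$-linearisable.*

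**Theorem C.** *Let $\Lambda\in L_\Gamma$, and suppose that neither $\Lambda$ nor $\Lambda|_{X_0}$ has spectrum on the imaginary axis. Then Theorem A holds for germs of vector fields $U,V$ in place of $F,G$, with $\Lambda$ in place of $A$ and with the conclusion $DR\cdot U=V\circ R$.*

**Theorem D.** *Let $A$ be invertible in $L_\Gamma$, with $\beta<1$. Let $\ell\ge 2$ be an integer with*
$$\beta_\Gamma\,\beta^{\ell-1}<\alpha_\Gamma .\tag{1.1}$$
*Let $\ell\le r\le\infty$. Then every $C^r_\Gamma$ germ with linear part $A$ is $C^r_\Gamma$-conjugate to its Taylor polynomial of degree $\ell-1$, and also to a normal form of degree less than $\ell$. Both conjugacies are tangent to the identity.*

Since $\beta\le\beta_\Gamma$, Theorem D with $\ell=r_0$ contains the Berenguel–Fontich theorem. Section 8 shows that it is strictly stronger and that equality cannot be allowed in (1.1). It also shows that invertibility in $L_\Gamma$ cannot be dropped from Theorems A and D.

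**Method.** The classical proofs at a saddle straighten the invariant manifolds and split the perturbation along them. Here even the spectral projections may fail to lie in $L_\Gamma$ (Example 1). We therefore remove the perturbation one dyadic scale at a time. At scale $2^{-n}$ an approximate splitting is enough, and an exact conjugacy can be written as a composition of $O(n)$ maps. The cost in $\Gamma$-norms is exponential in $n$, and it is absorbed by the order of contact of $F$ and $G$.

## 2. Calculus with decay

We use the following composition inequality (compare [FLM1, BF]). For multilinear maps $W,V_1,\dots,V_j$,
$$\|W(V_1,\dots,V_j)\|_\Gamma\le\|W\|_\Gamma\max_p\Big(\|V_p\|_\Gamma\prod_{q\ne p}\|V_q\|\Big).\tag{2.1}$$
To prove it, take arguments of norm at most one, with an argument of $V_p$ supported at $l$. The value $v$ of $V_p$ satisfies $|v_s|\le\|V_p\|_\Gamma\Gamma(s-l)$, so $v$ is the norm-convergent sum of its single-site pieces. Expand $W$ along this sum and use the convolution inequality for $\Gamma$. Some of the $V_q$ may be fixed vectors, in which case the maximum runs over the other indices.

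The norm $\|\cdot\|_\Gamma$ is a supremum of seminorms that are continuous in the operator norm. Bounds in it therefore pass to operator-norm limits and integrals. In particular, the mean value and Taylor estimates hold in this norm, and the norms $\|\cdot\|_k$ are complete.

In the next three lemmas $k\ge1$ is finite and domains are convex.

**Lemma 1.** *Suppose $L\ge1$ and $|\psi|_j,|\tilde\psi|_j\le C_0L^j$ for $1\le j\le k$. Then, with $C=C(C_0,k)$,*
$$\|g\circ\psi\|_k\le CL^k\|g\|_k,\qquad \|\phi\circ\psi-\phi\circ\tilde\psi\|_k\le CL^k\max_{1\le j\le k+1}|\phi|_j\;\|\psi-\tilde\psi\|_k .$$

*Proof.* By Faà di Bruno's formula, $D^j(g\circ\psi)$ is a sum of terms $(D^ig\circ\psi)(D^{j_1}\psi,\dots,D^{j_i}\psi)$ with $j_1+\dots+j_i=j$. So (2.1) gives the first bound. For the second, replace $\psi$ by $\tilde\psi$ one occurrence at a time, using the mean value estimate for $D^i\phi\circ\psi$. ∎

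Long compositions are controlled by majorants. Given $k$ and $b\ge1$, say that $\phi:X\to X$ has **size at most $s$**, where $s\ge1$, if
$$|\phi|_j\le j!\,s\,\big(b(s-1)\big)^{j-1}\qquad(1\le j\le k).$$
This implies $|\phi|_j\le C(k,b)s^j$. Conversely, $\phi$ has size at most $s$ if $s\ge2$, $|\phi|_1\le s$, and $|\phi|_j\le b$ for $2\le j\le k$. Thus, once $b$ is large, the size of a given map is controlled by its first derivative alone.

**Lemma 2.** *If $\phi,\psi$ have sizes at most $s,s'$, then $\phi\pm\psi$ has size at most $s+s'$, and $\phi\circ\psi$ has size at most $ss'$.*

*Proof.* The first claim is clear. The bounds defining size are the derivatives at $0$ of $\mu_s(t)=st/(1-b(s-1)t)$, and $\mu_s\circ\mu_{s'}=\mu_{ss'}$. The second claim follows from Faà di Bruno's formula and (2.1). ∎

**Lemma 3.** *Let $A$ be invertible in $L_\Gamma$. Let $E=A+N$ be $C^k$ on $X$, with $\|N\|_k<\infty$ and $\|A^{-1}\|_\Gamma|N|_1\le\frac12$. Then $E$ is a $C^k$ diffeomorphism of $X$ and $|E^{-1}|_1\le2\|A^{-1}\|_\Gamma$. For $2\le j\le k$, $|E^{-1}|_j$ is bounded in terms of $k$, $\|A^{-1}\|_\Gamma$ and $\|N\|_k$.*

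*Proof.* The contraction principle shows that $E$ is bijective. The Neumann series in $L_\Gamma$ inverts $DE(x)$ with the stated bound. Differentiating $E\circ E^{-1}=\mathrm{id}$ and using (2.1) gives the higher bounds by induction. ∎

In place of a bump function we use the coordinatewise cutoff of Belitskii and Rayskin [B, BR]. Choose $h\in C_c^\infty(\mathbb R)$ with $h(t)=t$ for $|t|\le1$ and $|h|\le2$. Let $H_\varepsilon:X\to X$ apply $t\mapsto\varepsilon h(t/\varepsilon)$ to each scalar coordinate. This map is $C^\infty$ and its derivatives are diagonal. Hence
$$H_\varepsilon=\mathrm{id}\ \text{ on }B_\varepsilon,\qquad |H_\varepsilon|_0\le2\varepsilon,\qquad |H_\varepsilon|_j=\varepsilon^{1-j}|H_1|_j<\infty .$$

Let $f$ be a $C^\ell_\Gamma$ germ whose derivatives of order less than $\ell$ vanish at $0$. Then $\|D^if(x)\|_\Gamma\le C\|x\|^{\ell-i}$ for $i\le\ell$. For small $\varepsilon$, the map $f\circ H_\varepsilon$ is defined on all of $X$, and Faà di Bruno's formula gives
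$$|f\circ H_\varepsilon|_j\le C\varepsilon^{\ell-j}\qquad(0\le j\le\ell).\tag{2.2}$$
By (2.2) with $\ell=2$ and Lemma 3, a $C^r_\Gamma$ germ with $r\ge2$ is a $C^r_\Gamma$ diffeomorphism as soon as its linear part is invertible in $L_\Gamma$.

## 3. An approximate splitting with decay

In Sections 3 and 4, $A$ is as in Theorem A, and $P$ is its spectral projection onto the unstable subspace.

**Convention.** The constants $K\ge2$, $\eta_0$, $\tau$, $q$, $c_1$, $c_2$, $c_3$ depend only on $A$ and $\Gamma$. Constants $C$ may also depend on the maps and on the order of differentiation, but never on $n$. Both $K$ and $C$ may increase from one occurrence to the next.

**Lemma 4.** *There are $Q_n\in L_\Gamma$, $n\ge1$, with $\|Q_n-P\|\le K2^{-n}$ and $\|Q_n\|_\Gamma\le K^n$.*

*Proof.* Complexify, fix $|z|=1$, and put $T=z-A$. We first show that $T^{-1}$ lies in the operator-norm closure of $L_\Gamma$. We use the Fejér averaging familiar from Wiener-type lemmas (see [GK]).

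Let $T_0$ be the operator on $X$ defined by the matrix of $T$. It is the bidual of the invertible operator $T|_{X_0}$, so it is invertible. The difference $T^{-1}-T_0^{-1}$ vanishes on $X_0$, and therefore belongs to $L_\Gamma$.

For $\xi\in\mathbb T^m$, let $M_\xi$ multiply the $l$-th coordinate by $e^{\mathrm i\xi\cdot l}$. Since $\Gamma$ is summable, $\xi\mapsto M_\xi T_0M_\xi^{-1}$ is norm continuous. Hence so is $\xi\mapsto M_\xi T_0^{-1}M_\xi^{-1}$. The Fejér means of this function at $\xi=0$ converge in norm to $T_0^{-1}$. They are bounded operators with banded matrices, so they belong to $L_\Gamma$. This proves the claim.

By compactness of the circle, there is a piecewise constant function $J(z)\in L_\Gamma$ with $\|I-J(z)(z-A)\|\le\frac12$ for $|z|=1$. Thus
$$P=I-\frac1{2\pi \mathrm i}\oint_{|z|=1}\sum_{i\ge0}\big(I-J(z)(z-A)\big)^iJ(z)\,dz .$$
Keep the terms with $i<n$ and take the real part. The resulting operator $Q_n$ satisfies both bounds. ∎

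Now let $1\le r\le\infty$, and consider a $C^r$ map on $X$ of the form
$$G=A+N,\qquad N(0)=0,\qquad |N|_1\le\eta_0,\qquad |N|_j<\infty\ \text{ for all finite }0\le j\le r.\tag{3.1}$$
We take $\eta_0\le1/(4\|A^{-1}\|_\Gamma)$, and reduce it further in the next proof. By Lemma 3, $G$ is a diffeomorphism with $|G^{\pm1}|_1\le K$.

**Lemma 5.** *There are positive integers $\tau,c_1$ such that, for every $G$ as in (3.1), there are $C^r$ maps $\rho_n:X\to X$ with $|\rho_n|_j\le C2^{c_1nj}$ for finite $1\le j\le r$, and*
$$\|\rho_n(y)-y\|\le C4^{-n}\ \text{ on }G^{\tau n}(B_1),\qquad \|\rho_n(y)\|\le C4^{-n}\ \text{ on }G^{-\tau n}(B_1).\tag{3.2}$$

*Proof.* **Step 1: a continuous map commuting with $G$.** We adapt the fixed-point proof of the Hartman–Grobman theorem [Pu]. Let $\mathcal B$ be the Banach space of bounded continuous maps $X\to X$ vanishing at $0$. The operator $\mathcal Lv=v\circ G-Av$ on $\mathcal B$ has norm at most $1+\|A\|$, and has the inverse
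$$\mathcal L^{-1}v=\sum_{i\ge0}A^i(I-P)\,v\circ G^{-i-1}-\sum_{i\ge0}A^{-i-1}P\,v\circ G^i .$$
Composition with $G$ is an isometry of $\mathcal B$, and the coefficients are absolutely summable. Truncate the sums and replace $P$ by one sufficiently accurate approximation from Lemma 4. This gives an operator
$$\mathcal Mv=\sum_{|i|\le i_0}M_i\,v\circ G^i,\qquad \|I-\mathcal M\mathcal L\|\le\tfrac14,$$
where $i_0$ and the $M_i\in L_\Gamma$ do not depend on $G$. In particular $\mathcal M$ is invertible.

For a bounded linear operator $Q$, define
$$\mathcal T_Qv=v-\mathcal M\big(\mathcal Lv-N\circ(Q+v)+QN\big).$$
If $\eta_0\sum\|M_i\|\le\frac14$, this is a $\frac12$-contraction of $\mathcal B$. The fixed point $u$ of $\mathcal T_P$ satisfies $\mathcal Lu=N\circ(P+u)-PN$. Since $PA=AP$, this says that
$$\rho=P+u\quad\text{satisfies}\quad\rho\circ G=G\circ\rho .$$

**Step 2: $\rho$ satisfies (3.2).** Choose an equivalent norm with $\|x\|'=\max(\|Px\|',\|(I-P)x\|')$, in which $A$ on the stable space and $A^{-1}$ on the unstable space have norm at most some $\mu\in(0,1)$. Fix $\lambda\in(\mu,1)$. Take $\eta_0$ so small that the bounded maps $N$ and $G^{-1}-A^{-1}=-A^{-1}N\circ G^{-1}$ are $(\lambda-\mu)$-Lipschitz in this norm.

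Let $w_t$, $t\ge0$, be the difference of two forward orbits of $G$. If $\|Pw_t\|'>\|(I-P)w_t\|'$ at some time, then this inequality persists, and $\|w_t\|'$ grows at each later step by a factor of at least $\mu^{-1}-(\lambda-\mu)>1$. So if $(w_t)$ is bounded, its stable component always dominates, and $\|w_{t+1}\|'\le\lambda\|w_t\|'$. By symmetry, a bounded difference of backward orbits also decays at rate $\lambda$.

Let $x\in B_1$. Since the nonlinear terms are bounded, $(I-P)G^tx$ and $PG^{-t}x$ are bounded for $t\ge0$. Hence both
$$G^t(\rho x)-G^tx=-(I-P)G^tx+u(G^tx)$$
and
$$G^{-t}(\rho x)-G^{-t}(0)=PG^{-t}x+u(G^{-t}x)$$
are bounded. Their initial values are bounded uniformly for $x\in B_1$. It follows that
$$\|\rho(G^tx)-G^tx\|\le C\lambda^t,\qquad\|\rho(G^{-t}x)\|\le C\lambda^t .$$
Choose $\tau$ with $\lambda^\tau\le\frac14$. Then $\rho$ satisfies (3.2).

**Step 3: approximation of $\rho$.** For an integer $q$ to be chosen, put
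$$Q=Q_{qn},\qquad\rho_n=Q+\mathcal T_Q^{2n}(0).$$
Write $\|v\|_*=\sup_{x\ne0}\|v(x)\|/\|x\|$. The maps $G^{\pm1}$ and $N$ are $K$-Lipschitz and vanish at $0$, so
$$\|\mathcal T_Qv-\mathcal T_P\tilde v\|_*\le K\big(\|v-\tilde v\|_*+\|Q-P\|\big).$$
By induction,
$$\|\rho_n-P-\mathcal T_P^{2n}(0)\|_*\le(K+1)^{2n}\|Q-P\| .$$
Also $|\mathcal T_P^{2n}(0)-u|_0\le4^{-n}|u|_0$, and $\|y\|\le K^{\tau n}$ on $G^{\pm\tau n}(B_1)$. Choose $q$ with $2^q\ge4(K+1)^2K^\tau$. Then $\|\rho_n(y)-\rho(y)\|\le C4^{-n}$ on these two sets, which proves (3.2).

**Step 4: derivatives.** Fix a finite $k\le r$. For $b$ large enough, $A$, $N$, $G^{\pm1}$ and the $M_i$ all have size at most $K$. The map $\mathcal T_Qv$ is a fixed finite sum of compositions of these maps with exactly one of $v$, $Q$ and $Q+v$. So, by Lemma 2, if $v$ and $Q$ have size at most $s$, then $\mathcal T_Qv$ has size at most $Ks$.

By Lemma 4, $Q$ has size at most $K^{qn}$. Hence $\rho_n$ has size at most $2K^{(q+2)n}\le2^{c_1n}$. Only $b$ depends on $k$ and $G$, so $c_1$ does not. ∎

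Set $c_2=c_1+2$ and
$$\Pi_n=\rho_n+H_{2^{-n-3}}\circ(\mathrm{id}-\rho_n).$$
This is a nonlinear, approximate version of a map used in the decomposition lemmas of [BR]. By Faà di Bruno's formula,
$$|\Pi_n|_j\le C2^{c_2nj}\qquad(1\le j\le r,\ j\text{ finite}).\tag{3.3}$$
Since $\rho_n$ is $C2^{c_1n}$-Lipschitz, (3.2) remains true within distance $2^{-c_2n}$ of the two sets. Consequently, for all large $n$,
$$\Pi_n(y)=y\qquad\text{if }\operatorname{dist}\big(y,G^{\tau n}(B_1)\big)\le2^{-c_2n},\tag{3.4}$$
$$\|\Pi_n(y)\|\le2^{-n-1}\qquad\text{if }\operatorname{dist}\big(y,G^{-\tau n}(B_1)\big)\le2^{-c_2n}.\tag{3.5}$$

## 4. Proof of Theorem A

We may assume $k\ge2$, at the cost of doubling $c$. The integer $c>c_2+1$ is fixed in Step 2. Throughout, $p$ is any finite integer with $1\le p\le k$. The threshold $n_0$ is chosen using only the case $p=1$, so it does not depend on $p$.

**Step 1: intermediate maps.** Let $f=F-G$, as a germ. Put $\eta=\eta_0/(2|H_1|_1)$, and replace $G$ by $A+(G-A)\circ H_\delta$. This does not change the germ of $G$. For small $\delta$, the new map satisfies (3.1) with $r=ck$. Let $\Pi_n$ be the maps associated with it in Section 3.

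For large $n$, define on $X$
$$f_n=f\circ H_{2^{-n}},\qquad F_n=G+f_n,\qquad E_n=F_{n+1}+(f_n-f_{n+1})\circ\Pi_n .$$
Each $F_n$ has the same germ as $F$, and $F_n\to G$ uniformly. Since $f_n=f_{n+1}$ on $B_{2^{-n-1}}$,
$$E_n=F_n\ \text{ on the set in (3.4)},\qquad E_n=F_{n+1}\ \text{ on the set in (3.5)}.\tag{4.1}$$

Apply (2.2) with $\ell=cp$, and then (3.3) and Lemma 1. This gives
$$\|F_n-G\|_p+\|E_n-G\|_p\le C2^{-n(c-1-c_2)p}.\tag{4.2}$$
Choose $n_0$ so that $|F_n-G|_1$ and $|E_n-G|_1$ are at most $\eta_0$ for $n\ge n_0$. By Lemma 3, $F_n$ and $E_n$ are then diffeomorphisms of $X$. The maps $G^{\pm1},F_n^{\pm1},E_n^{\pm1}$ satisfy $|\cdot|_1\le K$, and their seminorms $|\cdot|_j$, $2\le j\le p$, are bounded uniformly in $n\ge n_0$.

The bound (4.2) also holds for $E_n^{-1}-G^{-1}$. This follows from Lemma 1 and the identity
$$E_n^{-1}-G^{-1}=G^{-1}\circ(G\circ E_n^{-1})-G^{-1}\circ(E_n\circ E_n^{-1}).$$
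The same argument applies to $F_n^{-1}-G^{-1}$.

**Step 2: the maps $R_n$.** With $T=\tau n$, define
$$R_n=F_{n+1}^{T}\circ E_n^{-2T}\circ F_n^{T}.$$
Write $R_n=\phi_1\circ\dots\circ\phi_{4T}$. Write correspondingly $\mathrm{id}=G^T\circ G^{-2T}\circ G^T=\psi_1\circ\dots\circ\psi_{4T}$, where $\psi_i=G^{\pm1}$. Then
$$R_n-\mathrm{id}=\sum_{i=1}^{4T}\big(\Psi_i\circ\phi_i\circ\Phi_i-\Psi_i\circ\psi_i\circ\Phi_i\big),$$
where $\Psi_i=\psi_1\circ\dots\circ\psi_{i-1}$ and $\Phi_i=\phi_{i+1}\circ\dots\circ\phi_{4T}$.

Put $L=K^{4\tau n}$. By Lemma 2, any composition of at most $4T$ of these factors satisfies $|\cdot|_j\le CL^j$ for $1\le j\le p$. For $\Psi_i$, which is a power of $G$, this holds for $j=p+1$ as well. By Lemma 1, the $i$-th summand has $\|\cdot\|_p$-norm at most $CL^{3p+1}\|\phi_i-\psi_i\|_p$. With (4.2), we obtain
$$\|R_n-\mathrm{id}\|_p\le C2^{-n(c-c_3)p}$$
for a positive integer $c_3$ that does not depend on $c$ or $p$. The same telescoping argument gives the same bound for $F_n^T-G^T$ and for $E_n^{-2T}\circ F_n^T-G^{-T}$.

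Now fix $c=c_2+c_3+1$. Then
$$\|R_n-\mathrm{id}\|_p\le C2^{-n}.\tag{4.3}$$
Increase $n_0$ so that $\sum_{n\ge n_0}|R_n-\mathrm{id}|_0\le\frac12$, and so that for $n\ge n_0$ we have (3.4), (3.5) and
$$|F_n^T-G^T|_0\le2^{-c_2n},\qquad|E_n^{-2T}\circ F_n^T-G^{-T}|_0\le2^{-c_2n}.\tag{4.4}$$

**Step 3: $R_n$ conjugates $F_n$ to $F_{n+1}$ on $B_1$.** Let $x\in B_1$, $y=F_n^T(x)$ and $z=E_n^{-2T}(y)$. By (4.4) and (4.1),
$$E_n(y)=F_n(y),\qquad E_n(z)=F_{n+1}(z).$$
Therefore
$$R_n(F_nx)=F_{n+1}^TE_n^{-2T}(F_ny)=F_{n+1}^TE_n^{-2T}(E_ny)=F_{n+1}^T(E_nz)=F_{n+1}^{T+1}(z)=F_{n+1}(R_nx).$$
Moreover, $F_n$, $F_{n+1}$ and $E_n$ coincide near $0$ and fix $0$. Hence $R_n=\mathrm{id}$ in a neighbourhood of $0$.

**Step 4: the limit.** Put $\widehat R_{n_0}=\mathrm{id}$ and $\widehat R_{n+1}=R_n\circ\widehat R_n$. Then $\widehat R_n(B_{1/2})\subset B_1$, so Step 3 gives
$$\widehat R_n\circ F_{n_0}=F_n\circ\widehat R_n\quad\text{on }B_{1/2}.\tag{4.5}$$

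Let $e_n=\|R_n-\mathrm{id}\|_p$, which is summable by (4.3). Suppose $1\le j\le p$, and that $|\widehat R_n|_i$ is bounded in $n$ for $1\le i<j$. Faà di Bruno's formula gives
$$|\widehat R_{n+1}|_j\le(1+e_n)|\widehat R_n|_j+Ce_n .$$
By induction on $j$, all these seminorms are bounded in $n$. Lemma 1 now gives
$$\|\widehat R_{n+1}-\widehat R_n\|_p=\|(R_n-\mathrm{id})\circ\widehat R_n\|_p\le Ce_n.$$

Thus $\widehat R_n-\mathrm{id}$ converges in $\|\cdot\|_p$ for every finite $p\le k$. The limit $R=\lim\widehat R_n$ has the $k$-jet of the identity at $0$, because each $\widehat R_n$ does. In particular, its germ is a $C^k_\Gamma$ diffeomorphism. Passing to the limit in (4.5) gives $R\circ F_{n_0}=G\circ R$ on $B_{1/2}$. Since $F_{n_0}=F$ near $0$, the theorem follows. ∎

## 5. Proof of Theorem C

The operator $A=e^\Lambda$ is hyperbolic and invertible in $L_\Gamma$.

A $C^p$ vector field $Z$ on $X$ with $\|Z-\Lambda\|_p<\infty$ has a global $C^p$ flow $\varphi_Z^t$. Estimating the Picard series of the variational equation term by term gives $|\varphi_Z^t|_1\le\|I\|_\Gamma e^{|t||Z|_1}$. For $|t|\le1$ and $2\le j\le p$, variation of constants and (2.1) then bound $|\varphi_Z^t|_j$ inductively in terms of $|Z|_1,\dots,|Z|_j$.

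For two such fields, differentiating $\varphi_{\tilde Z}^{1-t}\circ\varphi_Z^t$ in $t$ gives
$$\varphi_Z^1-\varphi_{\tilde Z}^1=\int_0^1\big(D\varphi_{\tilde Z}^{1-t}\cdot(Z-\tilde Z)\big)\circ\varphi_Z^t\,dt.\tag{5.1}$$

Let $f=U-V$, and replace $V$ by $\Lambda+(V-\Lambda)\circ H_\delta$. By (5.1) with $Z=V$ and $\tilde Z=\Lambda$, the map $G=\varphi_V^1$ satisfies (3.1) if $\eta$ and $\delta$ are small. Take the associated maps $\Pi_n$, put $f_n=f\circ H_{2^{-n}}$, and define
$$U_n=V+f_n,\qquad Z_n=U_{n+1}+(f_n-f_{n+1})\circ\Pi_n,\qquad F_n=\varphi^1_{U_n},\qquad E_n=\varphi^1_{Z_n}.$$

The differences $U_n-V$ and $Z_n-V$ satisfy the bound in (4.2). By (5.1) with $\tilde Z=V$, so do $F_n-G$ and $E_n-G$. Steps 1 and 2 of Section 4 therefore give maps $R_n$ with the same estimates.

With $x,y,z$ as in Step 3, we have $Z_n(y)=U_n(y)$ and $Z_n(z)=U_{n+1}(z)$. Each flow preserves its own vector field, so the chain rule gives
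$$DR_n(x)\,U_n(x)=U_{n+1}(R_nx)\qquad(x\in B_1).$$
The fields $U_n,U_{n+1},Z_n$ agree near their common zero at $0$, so again $R_n=\mathrm{id}$ near $0$. As in Step 4, the products $\widehat R_n$ converge, and the limit satisfies $DR\cdot U_{n_0}=V\circ R$ on $B_{1/2}$. ∎

## 6. Normal forms and proof of Corollary B

The next lemma refines the Sylvester operator argument of [CFL, BF]. The gain comes from measuring decay in one argument only.

**Lemma 6.** *Let $A\in L_\Gamma$, and let the degree $j$ be non-resonant. For each symmetric $V\in L^j_\Gamma$ there is a symmetric $W\in L^j_\Gamma$ with*
$$AW-W(A\,\cdot,\dots,A\,\cdot)=V.$$

*Proof.* Complexify. Let $Y$ be the Banach space defined like $L^j_\Gamma$, but with the decay estimate required only when the *first* argument is supported at one site. By the proof of (2.1), the following operations are bounded on $Y$:

- left multiplication by an element of $L_\Gamma$;
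- composition with an element of $L_\Gamma$ in the first argument;
- composition with any bounded operator in any other argument.

Let $\mathcal A_0$ be left multiplication by $A$, and let $\mathcal A_p$ be composition with $A$ in the $p$-th argument. Applying the list above to resolvents shows that the spectra of $\mathcal A_0,\mathcal A_1$ on $Y$ lie in $\sigma_\Gamma(A)$, and those of $\mathcal A_2,\dots,\mathcal A_j$ lie in $\sigma(A)$.

These operators commute. For commuting elements of a Banach algebra, the spectrum of a sum or product lies in the sum or product of the spectra [Ru, Theorem 11.23]. Hence $\mathcal A_0-\mathcal A_1\cdots\mathcal A_j$ is invertible on $Y$. By the same argument it is invertible on the space of all bounded $j$-linear maps.

The solution $W\in Y$ is therefore unique among all bounded $j$-linear maps. So it is real and symmetric, and a symmetric element of $Y$ belongs to $L^j_\Gamma$. ∎

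Conjugating a germ with linear part $A$ by the $C^\infty_\Gamma$ diffeomorphism $x\mapsto x+W(x,\dots,x)$ leaves its Taylor terms of degree less than $j$ unchanged. It adds $W(A\,\cdot,\dots,A\,\cdot)-AW$ to the term of degree $j$. By Lemma 6, the non-resonant degrees can therefore be removed one after another.

*Proof of Corollary B.* (1) Necessity follows by taking Taylor series. For sufficiency we use the Borel construction of [BR]. Put
$$\Theta(x)=W_1x+\sum_{j\ge2}W_j(H_{\varepsilon_j}x,\dots,H_{\varepsilon_j}x).$$
By (2.2), we can choose $\varepsilon_j$ so that the $j$-th term has $\|\cdot\|_{j-1}$-norm at most $2^{-j}$. Then $\Theta$ is a $C^\infty_\Gamma$ diffeomorphism with the given Taylor series. Apply Theorem A to $\Theta\circ F\circ\Theta^{-1}$ and $G$.

(2) For finite $k$, remove the non-resonant degrees less than $ck$. Then apply Theorem A to the resulting germ and its Taylor polynomial of degree $ck-1$. For $k=\infty$, the same procedure gives a formal linearisation, and (1) applies.

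(3) Here $\sigma_\Gamma(A)=\sigma(\mathfrak a)$. The spectrum is upper semicontinuous in the Banach algebra $L_\Gamma$. Hence no degree less than $ck$ is resonant for $DF(0)$ when $\|DF(0)-A\|_\Gamma$ is small. Remove these degrees and apply Theorem A with $G=DF(0)$. ∎

## 7. Proof of Theorem D

By Section 6, it suffices to conjugate $F$ to its Taylor polynomial $G$ of degree $\ell-1$. We follow the contraction scheme of [S1, BF], keeping track of the fact that only one factor $V_p$ in (2.1) carries a $\Gamma$-norm. First let $r$ be finite.

By (1.1) and the spectral radius formula, there is an integer $p\ge1$ with
$$\|A^p\|\le\tfrac12,\qquad\kappa:=\|A^{-p}\|_\Gamma\,\|A^p\|_\Gamma\,\|A^p\|^{\ell-1}<1 .$$
Replace $F$ and $G$ by $\delta^{-1}F(\delta\,\cdot)$ and $\delta^{-1}G(\delta\,\cdot)$. Put $\Phi=F^p$ and $\Psi=G^{-p}=A^{-p}+\nu$. Since $G$ is a $C^\infty_\Gamma$ diffeomorphism,
$$\|\Phi-A^p\|_r=O(\delta)\ \text{ on }B_1,\qquad\|\nu\|_{r+1}=O(\delta)\ \text{ on }B_3 .$$
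For small $\delta$ we have $\|\Phi(x)\|\le\frac34\|x\|$ on $B_1$.

Let $Y$ be the Banach space of $C^r$ maps $g$ on the open unit ball with $\|g\|_r<\infty$ and $D^jg(0)=0$ for $0\le j<\ell$. By Taylor's estimate, $\|g\|_r=\max_{\ell\le j\le r}|g|_j$ on $Y$. On the closed unit ball of $Y$, define
$$\mathcal Tg=\Psi\circ(\mathrm{id}+g)\circ\Phi-\mathrm{id}.$$
Since $F$ and $G$ have the same $(\ell-1)$-jet, $\mathcal Tg\in Y$. Also $\|\mathcal T0\|_r=O(\delta)$.

Let $w=g-\tilde g$. By Lemma 1, the contribution of $\nu$ to $\mathcal Tg-\mathcal T\tilde g$ has norm $O(\delta)\|w\|_r$. The remaining part is $A^{-p}w\circ\Phi$. For $\ell\le j\le r$, its $j$-th derivative is
$$A^{-p}(D^jw\circ\Phi)(D\Phi,\dots,D\Phi)$$
plus terms that contain a higher derivative of $\Phi$, and these are $O(\delta)\|w\|_r$. By (2.1), the displayed term has $\Gamma$-norm at most
$$\|A^{-p}\|_\Gamma\,|\Phi|_1\,\sup\|D\Phi\|^{j-1}\,\|w\|_r\le(\kappa+O(\delta))\|w\|_r .$$
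For small $\delta$, $\mathcal T$ is therefore a contraction of the closed unit ball of $Y$. Its fixed point $g$ gives a map $R=\mathrm{id}+g$ with
$$R=\Psi\circ R\circ\Phi,\qquad R(x)=x+O(\|x\|^\ell).\tag{7.1}$$

A germ satisfying (7.1) is unique. Indeed, for two solutions and small $x$,
$$\|R(x)-\tilde R(x)\|\le C\big(\operatorname{Lip}\Psi\cdot(\operatorname{Lip}\Phi)^\ell\big)^n\le C(\kappa+O(\delta))^n\longrightarrow0 .$$
The germ $G^{-1}\circ R\circ F$ also satisfies (7.1). Hence it equals $R$, that is, $R\circ F=G\circ R$.

If $r=\infty$, take the solution $R$ constructed for $r=\ell$. By uniqueness, for each finite $r$ it is $C^r_\Gamma$ on some smaller ball. The identity (7.1) and the bound $\|\Phi(x)\|\le\frac34\|x\|$ extend this regularity to the whole open unit ball in finitely many steps. ∎

## 8. Examples

Take $m=1$ and $\Gamma(j)=a\max(1,|j|)^{-2}e^{-\theta|j|}$ with $\theta>0$. This is a decay function for small $a$ [JL]. Let $(Sx)_i=x_{i+1}$. The geometric series for the resolvent shows that
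$$\sigma(S)=\{|z|=1\},\qquad\sigma_\Gamma(S)=\{e^{-\theta}\le|z|\le e^\theta\}.$$
The spectra of rational functions of $S$ follow from the spectral mapping theorem.

**Example 1: Theorem A applies when the splitting lacks the decay.** Let $\theta=1$ and $t(z)=5+z+z^{-1}$. Consider the linear Hénon-type lattice
$$A(u,v)=(t(S)u-v,\;u).$$
Both $A$ and $A^{-1}$ have finite range, and $A+A^{-1}=\operatorname{diag}(t(S),t(S))$ has spectrum $[3,7]$. So $A$ satisfies the hypotheses of Theorem A.

However, $t(z_0)=2$ at $z_0=-(3+\sqrt5)/2$, and $1<|z_0|<e$. Hence $1\in\sigma_\Gamma(A)$. The projection $P$ is a convolution operator whose lower left entry has symbol $(t(z)^2-4)^{-1/2}$. If $P$ belonged to $L_\Gamma$, this symbol would extend holomorphically to $e^{-1}<|z|<e$, which is impossible at $z_0$. Thus $P\notin L_\Gamma$.

**Example 2: invertibility in $L_\Gamma$ is needed.** Let $A=\frac14(I+e^{-\theta}S)$, an invertible contraction of $X$. Its $\Gamma$-spectrum contains $0$ but no negative number. Put
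$$F(x)_i=(Ax)_i+\chi(x_i),\qquad \chi(s)=e^{-1/s^2},\quad\chi(0)=0.$$
Then $F$ is $C^\infty_\Gamma$ and $F-A$ is flat at $0$. At a constant sequence $x_i=s>0$, the derivative $DF(x)=A+\chi'(s)I$ is invertible in $L_\Gamma$. A linearising $C^1_\Gamma$ diffeomorphism $R$ would make $A=DR(Fx)\,DF(x)\,DR(x)^{-1}$ invertible in $L_\Gamma$. So no such $R$ exists.

**Example 3: equality cannot be allowed in (1.1).** Let $A=\frac12I+\frac1{20}S$ and $z=e^\theta\in(1,10)$. Then
$$\beta=\tfrac{11}{20},\qquad \alpha_\Gamma=\tfrac{10-z}{20},\qquad\beta_\Gamma=\tfrac{10+z}{20}.$$
Given $\ell\ge2$, choose $z$ so that $\alpha_\Gamma=\beta_\Gamma\beta^{\ell-1}$. This is possible because $\alpha_\Gamma/\beta_\Gamma$ takes every value in $(0,9/11)$. Put $F(x)_i=(Ax)_i+(-1)^ix_i^\ell$.

Suppose a $C^\ell_\Gamma$ diffeomorphism $R$ satisfies $R\circ F=AR$. We may normalise $DR(0)=I$. Let $\mathbf 1$ be the constant sequence, so that $A\mathbf 1=\beta\mathbf 1$, and put $V=D^\ell R(0)(\mathbf 1,\dots,\mathbf 1,\cdot)\in L_\Gamma$. Differentiating the conjugacy equation $\ell$ times gives
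$$AV-\beta^{\ell-1}VA=\ell!\,\operatorname{diag}\big((-1)^i\big).$$
By the decay of $V$, we can write $\sum_lV_{il}z^l=(-z)^iw_i$ with $(w_i)$ bounded. Applying the matrix identity to the sequence $(z^l)$ gives $w_i-w_{i+1}=20\,\ell!/z$ for every $i$. This contradicts boundedness.

Here $\sigma(A)\cap\sigma(A)^j=\emptyset$ for all $j\ge2$, because $(11/20)^2<9/20$. So the example also shows that resonance cannot be defined by the ordinary spectrum alone.

**Example 4: Theorem D is strictly stronger than the theorem of [BF].** Let $\theta=3$ and
$$A=-\tfrac{11}{20}\big(I-\tfrac12e^{-3}S\big)^{-1}.$$
Then $\beta_\Gamma=11/10>1$, so the theorem of [BF] does not apply. On the other hand, $\beta_\Gamma/\alpha_\Gamma=3$ and $\beta<0.57$, so (1.1) holds with $\ell=3$.

The points of $-\sigma_\Gamma(A)$ have argument in $[-\pi/6,\pi/6]$. Thus $\sigma_\Gamma(A)$ lies in the left half-plane and $\sigma_\Gamma(A)\cdot\sigma(A)$ in the right half-plane, so degree $2$ is non-resonant. By Theorem D, every $C^r_\Gamma$ germ with linear part $A$ and $r\ge3$ is $C^r_\Gamma$-linearisable.
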